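\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bdd}{\partial}

\begin{document}

\title{The strong Haken theorem by undoing surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $T$ be a Heegaard surface in a compact orientable $3$-manifold and let $S$ be a disjoint union of spheres and properly embedded disks. Scharlemann proved that $T$ can be isotoped to meet each component of $S$ in at most one circle, and so that the annuli it cuts off are vertical. Haken's classical argument reaches such a position only after $S$ has been surgered. We show that each surgery can be undone without spoiling the position, because the tube that undoes it can be laid along $T$. This gives a short, self-contained proof of the full theorem.
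\end{abstract}

\maketitle

Let $S$ be a family of disjoint essential spheres and disks in a Heegaard split $3$-manifold $M = A \cup_T B$. By work of Haken \cite{Ha} and Casson--Gordon \cite[Lemma 1.1]{CG}, isotopies and surgeries convert $S$ into a family whose members each meet $T$ in one circle. Scharlemann's strong Haken theorem \cite{Sc} says that isotopies alone suffice.

We know of three earlier proofs. Scharlemann's is a detailed study of edge slides in a spine of $B$, within an induction on the complexity of the splitting. Taylor's \cite{Ta} uses thin position and amalgamation. The shortest is that of Hensel and Schultens \cite{HS}, written for a sphere in a manifold whose boundary is empty or spherical. It takes Haken's theorem as input and treats separately the spheres that bound punctured balls. It then combines the connectivity of a sphere complex with a double induction, on genus and on the number of punctures.

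The proof here is to run the classical argument and then reverse its surgeries one at a time. A surgery is reversed by a tube joining two components, at least one of which is a sphere. If the core of the tube lies in $T$, the tube bands their two circles of intersection into one. And the core can always be isotoped into $T$ (Lemma \ref{lemma:arc}). The splitting stays fixed throughout, so there is no induction on genus, and no sphere complex or thin position is needed. Disks, disconnected $S$ and spheres in $\bdd M$ are all handled at once.

The ingredients have precedents. Pairing the surjectivity of $\pi_1(T) \to \pi_1(M)$ with the light-bulb trick of Hass and Thompson \cite[Proposition 4]{HT} is the idea behind \cite[Lemma 3.3]{Sc}. Closest to this paper is the ``almost peripheral'' lemma of \cite{HS}, in which an arc joining two boundary spheres is pushed into the Heegaard surface. Steps 2 and 3 of our Lemma \ref{lemma:arc} come from \cite{HS} and \cite{HT}. The count in Sections \ref{sect:surger} and \ref{sect:final} is a version of Jaco's proof of Haken's theorem \cite[II.7]{Ja}. What we add is the use of such arcs to reverse arbitrary surgeries, and a device that makes verticality automatic. All the borrowed steps are proved below.

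Section \ref{sect:intro} states the theorem and Section \ref{sect:vertical} disposes of verticality. Section \ref{sect:undo}, the heart of the matter, shows how to undo a surgery. Sections \ref{sect:surger} and \ref{sect:final} carry out the classical argument and finish the proof. Section \ref{sect:example} illustrates it.

\section{Introduction and Review} \label{sect:intro}

We work in the smooth category and round corners without comment. The number of components of $X$ is written $|X|$.

A {\em compression body} $C$ is a compact connected orientable $3$-manifold of one of two kinds. Either it is a handlebody, and we put $\bdd_- C = \emptyset$, or it is built from a product $\bdd_- C \times I$ by adding $1$-handles along $\bdd_- C \times \{1\}$. As in \cite{Sc}, the closed surface $\bdd_- C = \bdd_- C \times \{0\}$ may be disconnected and may include spheres. The rest of $\bdd C$ is a connected surface $\bdd_+ C$. In a {\em Heegaard splitting} $M = A \cup_T B$, the compression bodies $A$ and $B$ meet in $T = \bdd_+ A = \bdd_+ B$. Dually, $M$ is built from $T \times I$ with $2$- and $3$-handles, so $\pi_1(T) \to \pi_1(M)$ is surjective.

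\begin{defin}
A {\em disk/sphere set} is a compact properly embedded surface $S \subset M$ whose components are disks and spheres, essential or not. It is {\em aligned} with $T$ if it is transverse to $T$ and no component meets $T$ in more than one circle.
\end{defin}

An arc or annulus in $C$ is {\em spanning} if it runs from $\bdd_- C$ to $\bdd_+ C$. A {\em complete collection of meridian disks} is a family of disjoint disks that cuts $C$ into a collar of $\bdd_- C$ and balls. The cocores of the $1$-handles are an example. We use the notion of verticality from \cite[Section 2]{Sc}:

\begin{defin} \label{defin:vertical}
A family of spanning arcs in $C$ is {\em vertical} if it misses some complete collection of meridian disks and consists of $I$-fibers of a product structure on the resulting collar. A family of disjoint spanning annuli is {\em vertical} if it contains a vertical family of spanning arcs, at least one in each annulus.
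\end{defin}

\begin{thm}[{Scharlemann \cite[Theorem 1.3]{Sc}}] \label{thm:main}
Let $M = A \cup_T B$ be a Heegaard splitting and $S \subset M$ a disk/sphere set. Then $T$ can be isotoped so that it is aligned with $S$ and so that, for $C = A$ and for $C = B$, the annular components of $S \cap C$ are a vertical family of spanning annuli in $C$.
\end{thm}

The proof will make every component of $S$ meet $T$ in exactly one circle. When $\bdd M$ contains no spheres, $A$ and $B$ are irreducible, and $\bdd_- A$ and $\bdd_- B$ are incompressible in them. So for a reducing sphere or a $\bdd$-reducing disk this circle is essential in $T$, and we recover the familiar form of the theorem:

\begin{cor}[Strong Haken]
If $\bdd M$ contains no spheres, then every reducing sphere and every $\bdd$-reducing disk for $M$ can be isotoped to meet $T$ in a single essential circle.
\end{cor}

We will hold $T$ still and move $S$. From now on an isotopy of a disk/sphere set is an ambient isotopy of $M$ that fixes $\bdd M$. Its inverse, applied to $T$, gives the isotopy in Theorem \ref{thm:main}.

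\section{Verticality: pinning the disks} \label{sect:vertical}

We place a vertical arc in each disk of $S$ at the outset and never disturb it.

Adding components to $S$ only strengthens the conclusion of Theorem \ref{thm:main}. So, after adding some small $\bdd$-parallel disks, assume that $\Gamma = \bdd S$ meets every component of $\bdd M$. All disk/sphere sets in the rest of the proof have this same boundary $\Gamma$.

Fix handle structures on $A$ and $B$ in which the feet of the $1$-handles are small disks that miss $\Gamma \times \{1\}$. Pick a point $p$ on each circle of $\Gamma$, and call the fiber $\{p\} \times I$, which lies in $A$ or in $B$, a {\em pin}. For a generic choice of points, the pins in $A$ are disjoint from those in $B$. The pins in each compression body are a vertical family of arcs.

\begin{defin}
A disk/sphere set is {\em pinned} if it is transverse to $T$ and, for $C = A, B$, it coincides with $\Gamma \times I$ in a neighborhood in $C$ of each pin of $C$. It is {\em good} if it is pinned and each of its components meets $T$ in exactly one circle.
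\end{defin}

If $M$ is closed there are no pins, and ``pinned'' just means ``transverse to $T$''.

Suppose $S$ is good. Then the annular components of $S \cap A$ and $S \cap B$ are collars of the circles of $\Gamma$, and each contains a pin as a spanning arc. So they form vertical families. {\em To prove Theorem \ref{thm:main} it therefore suffices to show that $S$ is isotopic to a good set.}

\begin{lemma} \label{lemma:pin}
$S$ is isotopic to a pinned set.
\end{lemma}

\begin{proof}
Straighten $S$ so that it meets $\bdd M \times [0, \epsilon]$ in $\Gamma \times [0, \epsilon]$. Near each pin, prolong the $I$-fibers a little past $T$. By a fiberwise isotopy supported in thin disjoint neighborhoods of the pins, stretch $[0, \epsilon]$ to reach past $T$ in all fibers sufficiently near a pin. Then perturb $S$, away from the pins, to be transverse to $T$.
\end{proof}

\begin{lemma} \label{lemma:finger}
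A pinned, aligned set $S$ is isotopic to a good set.
\end{lemma}

\begin{proof}
Let $Y$ be the union of $T$ and the components of $S$ that meet $T$. It contains the pins. If $S$ has other components then, since $M$ is connected, one of them, $R$, is joined to $Y$ by an arc whose interior misses $S \cup T$. We may assume that the arc ends in $T - S$: if it ends on $S$, stop just short and continue parallel to that component of $S$ until $T$ is first reached. Push a finger of $R$ along the arc and just through $T$. Now $R$ meets $T$ in one circle, and no other component has moved. Repeat.
\end{proof}

\section{Undoing a surgery} \label{sect:undo}

Let $S$ be a disk/sphere set and let $E$ be a disk in the interior of $M$ with $E \cap S = \bdd E$. Thicken it to $E \times [-1,1]$, meeting $S$ in the annulus $\bdd E \times [-1,1]$. {\em Surgery} along $E$ replaces this annulus by $E \times \{\pm 1\}$. No essentiality is required of $E$, and no component is discarded.

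Every circle in a disk or sphere separates it. So the result $S'$ is a disk/sphere set in which one component of $S$ has become two, at least one of them a sphere. These two are joined by the arc $\gamma = \{\text{point}\} \times [-1,1]$, whose interior misses $S'$, and tubing $S'$ along $\gamma$ recovers $S$.

\begin{lemma} \label{lemma:arc}
Let $S$ be a good set, and let $\gamma$ be an arc in the interior of $M$ that meets $S$ only at its ends, and there transversally. Suppose that $\gamma$ runs from a sphere component $R$ of $S$ to a different component $R'$. Then $\gamma$ is isotopic, through such arcs, to an arc in $T$ that misses the pins.
\end{lemma}

\begin{proof}
Slide the ends of $\gamma$ over $R$ and $R'$ to points of $T$ that are not on pins. Let $N$ and $T_N$ be the results of cutting $M$ and $T$ open along $S$. Regard $\gamma$ as a properly embedded arc in $N$, and let $R$ now denote the sphere of $\bdd N$ on which it begins. The other end of $\gamma$ is not on this sphere. The homotopies and isotopies below take place in $N$ and fix the ends of the arc.
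\medskip

{\bf Step 1:} {\em $\gamma$ is homotopic to a path $\delta$ in $T_N$.}

Let $\tilde S$ and $\tilde T$ be the full preimages of $S$ and $T$ in the universal cover $\tilde M$. Since $\pi_1(T) \to \pi_1(M)$ is surjective, $\tilde T$ is connected. Each component of $\tilde S$ is a copy of a component of $S$, so it meets $\tilde T$ in one circle. It separates $\tilde M$, since $\tilde M$ is simply connected.

Lift $\gamma$ to $\tilde \gamma$, and let $X$ be the closure of the component of $\tilde M - \tilde S$ that contains the interior of $\tilde \gamma$. Join the ends of $\tilde \gamma$ by a path in $\tilde T$ transverse to $\tilde S$. Whenever this path leaves $X$, it must return through the component of $\tilde S$ by which it left, and hence through the same circle of $\tilde S \cap \tilde T$. Replace each such excursion by an arc of that circle. The new path lies in $X \cap \tilde T$. It is homotopic in $X$ to $\tilde \gamma$, because $X$ is cut from $\tilde M$ along disks and spheres and so is simply connected, by van Kampen's theorem. Project the homotopy to $N$.
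\medskip

{\bf Step 2:} {\em $\delta$ can be taken to be properly embedded in $T_N$.}

Make $\delta$ a properly immersed arc with transverse double points. Let $x$ be the first double point encountered on leaving $R$, and let $\delta_x$ be the initial segment of $\delta$ up to this first visit to $x$. A thin regular neighborhood of $(R \cap T_N) \cup \delta_x$ in $T_N$ is an annulus. Its frontier $c$ is parallel to the circle $R \cap T_N$, and so is null-homotopic in $N$.

The path $\delta$ crosses $c$ three times: at a point $y$ just beyond the end of $\delta_x$, and at the two ends of a short subarc $\beta$ containing the second visit to $x$. Replace $\beta$ by the arc of $c$ that has the same ends and misses $y$. This preserves the homotopy class of $\delta$ in $N$, removes the double point $x$, and creates no others. Repeat.
\medskip

{\bf Step 3:} {\em $\gamma$ is isotopic to $\delta$.}

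This is the light-bulb trick. A generic homotopy from $\gamma$ to $\delta$ is an isotopy except for finitely many crossing changes. At the moment of a crossing change the arc has one double point $x$. Consider a thin regular neighborhood in $N$ of the union of $R$ and the initial segment up to the first visit to $x$. Its frontier is a sphere $Q$.

As in Step 2, the arc crosses $Q$ at a point $y$ just beyond the initial segment, and at the two ends of a short subarc $\beta$ containing the second visit to $x$. Up to isotopy, the arcs just before and just after the crossing change are obtained by pushing $\beta$ into $Q$, so that it passes on one side or the other of $y$. These two positions of $\beta$ form a circle in $Q$. Since $Q$ is a sphere, the circle bounds a disk in $Q - y$, and sweeping $\beta$ across that disk achieves the crossing change by an isotopy.
\medskip

Finally, $\delta$ misses the pins, since they lie in $S$ and do not contain its ends.
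\end{proof}

\begin{prop} \label{prop:undo}
Suppose $S'$ is obtained from $S$ by a surgery. If $S'$ is isotopic to a good set, then so is $S$.
\end{prop}

\begin{proof}
After applying one ambient isotopy to both sets, we may assume that $S'$ is good. Then $S$ is obtained by tubing two components $R, R'$ of $S'$ along an arc $\gamma$ as in Lemma \ref{lemma:arc}. An isotopy of $\gamma$ through such arcs changes the tubed surface only by isotopy, so we may assume that $\gamma$ lies in $T$ and misses the pins.

Take a thin solid tube $D^2 \times \gamma$ that meets $T$ in the band $(\text{diameter}) \times \gamma$. The tubed component meets $T$ in the band sum of the two distinct circles $R \cap T$ and $R' \cap T$, which is one circle. Nothing changes on the other components or near the pins, so the result is good.
\end{proof}

\section{Surgeries in a compression body} \label{sect:surger}

It remains to reach a good set when surgeries are freely allowed. Under a sequence of isotopies and surgeries, each component $R'$ of the final set {\em descends} from one component $R$ of the initial set. If $R'$ is a disk then so is $R$, and $\bdd R' = \bdd R$.

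\begin{defin}
For $R$ a disk or sphere transverse to $T$, the {\em weight} of $R$ in $A$ is
$$w_A(R) = \sum_P \max\{1, |\bdd P| - 1\},$$
where $P$ ranges over the components of $R \cap A$. Define $w_B(R)$ in the same way.
\end{defin}

A properly embedded arc in $S \cap A$ is {\em inessential} if it cuts a disk off $S \cap A$, and {\em essential} otherwise.

\begin{lemma} \label{lemma:weight}
Suppose $R'$ descends from $R$ under either
\begin{itemize}
\item a surgery along a disk in the interior of $A$, or
\item an isotopy whose effect on $S \cap A$ is to cut it along an essential arc.
\end{itemize}
Then $w_A(R') \leq w_A(R)$.
\end{lemma}

\begin{proof}
Let $P$ be the component of $R \cap A$ that is altered, if there is one. In the first case, $R' \cap A$ consists of some of the other components of $R \cap A$, together with one component $P'$ for which $\bdd P' \subset \bdd P$.

In the second case, if the arc joins different circles of $\bdd P$, then $P$ stays connected and $|\bdd P|$ drops. Otherwise the arc splits the planar surface $P$ into $P_1$ and $P_2$, with
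$$(|\bdd P_1| - 1) + (|\bdd P_2| - 1) = |\bdd P| - 1.$$
Neither $P_i$ is a disk, so both terms on the left are at least $1$ and the weight is unchanged.
\end{proof}

\begin{prop} \label{prop:surger}
Isotopies and surgeries convert any pinned set $S$ into a pinned set $S'$ with the following property. If the component $R'$ of $S'$ descends from the component $R$ of $S$, then
\begin{itemize}
\item $|R' \cap T| \leq w_A(R)$, and
\item $R' \cap B$ is connected or empty.
\end{itemize}
The same holds with $A$ and $B$ interchanged.
\end{prop}

\begin{proof}
We first drill out the pins of $A$. Let $U \subset \bdd_- A$ be a union of open disks about their ends, so small that $S$ meets $\overline{U} \times I$ in the vertical strips $(\Gamma \cap \overline{U}) \times I$, one for each pin. Put
$$F = \bdd_- A - U, \quad H = A - (U \times I), \quad W = (F \times \{0\}) \cup (\bdd F \times I).$$
Thus $W$ is the closure of $\bdd H - T$, and $S \cap W = (\Gamma \times I) \cap W$. (If $A$ is a handlebody, then $H = A$ and $W = \emptyset$.)

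A {\em cutting system} is a family $\Delta$ of disjoint properly embedded disks in $H$, transverse to $S$ and missing the pins of $B$, such that
\begin{enumerate}
\item $\Delta$ cuts $H$ into balls, and
\item each disk of $\Delta$ meets $W$ in at most one arc, and this arc misses $S$.
\end{enumerate}
There is such a system. Each component of $F$ has nonempty boundary, so the disjoint arcs $\Gamma \cap F$ extend to a family of disjoint arcs that cuts $F$ into disks. Let $\lambda$ be a parallel copy of this family that misses $\Gamma$, adjusted so that $\lambda \times \{1\}$ misses the feet of the $1$-handles. The disks $\lambda \times I$ and the cocores of the $1$-handles, put in general position, form a cutting system.

By (2), every arc of $S \cap \Delta$ has both ends on $T$. As long as $S \cap \Delta \neq \emptyset$ we lower $|S \cap \Delta|$ in one of three ways. Each keeps $S$ pinned and keeps $\Delta$ a cutting system.
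\medskip

{\bf Case 1:} {\em $S \cap \Delta$ contains a circle.}

Surger $S$ along the subdisk of $\Delta$ bounded by an innermost circle.
\medskip

{\bf Case 2:} {\em There are no circles, and some arc is inessential in $S \cap A$.}

An outermost such arc $\beta$ cuts off a disk $E \subset S \cap A$ with $E \cap \Delta = \beta$ and with the rest of $\bdd E$ in $T$. This disk misses $\Gamma$. It therefore also misses the strips, each of which meets $\Gamma$ and avoids $\beta$. So $E \subset H - W$.

Leave $S$ alone and $\bdd$-compress $\Delta$ along $E$. That is, remove a band about $\beta$ from $\Delta$ and attach two parallel copies of $E$, one on each side of $S$. This eliminates $\beta$, adds no intersections, and preserves (2). It also preserves (1): the new complementary pieces are obtained from the old by removing a slab $E \times I$ from one ball, which leaves two balls, and reattaching the slab to some ball along a single disk.
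\medskip

{\bf Case 3:} {\em There are no circles, and every arc is essential in $S \cap A$.}

In a disk of $\Delta$ that meets $S$, the arcs cut off at least two outermost subdisks. By (2), one of these, $E$, misses $W$. So $\bdd E$ consists of an arc $\beta$ of $S \cap \Delta$ and an arc in $T$. Isotope $S$ across $E$, pushing a band about $\beta$ into $B$. This eliminates $\beta$, and its effect on $S \cap A$ is to cut it along $\beta$.
\medskip

Eventually $S$ misses $\Delta$. In each ball of $H$ cut along $\Delta$, take a sphere $Q$ parallel to the boundary, so close to it that $S$ meets the collar between them in product annuli. Surger $S$ along subdisks of $Q$, innermost first, until it misses $Q$. Each of these annuli is thereby capped off to a disk, and whatever lies inside $Q$ is closed. Call the resulting pinned set $S'$. Every component of $S' \cap H$ is a disk or a sphere.

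Let $P$ be a component of $S' \cap A$. If $P$ misses $\Gamma$, then it lies in $H$ and is a disk or a sphere. Otherwise it contains exactly one circle of $\Gamma$ and one strip. The strip joins two different circles of $\bdd P$, so removing it leaves a connected surface, which must be a disk. Hence $P$ is a spanning annulus.

In every case $P$ has at most one boundary circle on $T$. Since $S$ was altered only by the moves of Lemma \ref{lemma:weight},
$$|R' \cap T| \leq |R' \cap A| \leq w_A(R') \leq w_A(R).$$
Moreover, $R' \cap B$ is either empty or is obtained from $R'$ by removing disjoint disks and perhaps a collar of $\bdd R'$. So it is empty or connected.
\end{proof}

\section{Conclusion} \label{sect:final}

\begin{prop} \label{prop:classical}
Isotopies and surgeries convert any pinned set into a pinned, aligned set.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:surger} alternately in $A$ and in $B$, obtaining pinned sets $S_1, S_2, \dots$. Let $k \geq 1$, and let $C$ be the compression body used to pass from $S_k$ to $S_{k+1}$. By the preceding step, each component $R$ of $S_k$ meets $C$ in a connected or empty surface. Its boundary consists of $R \cap T$ and possibly $\bdd R$. So every descendant $R' \subset S_{k+1}$ of $R$ satisfies
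$$|R' \cap T| \leq w_C(R) \leq
\begin{cases}
\max\{1, |R \cap T|\} & \text{if $R$ meets $\bdd_- C$,} \\
\max\{1, |R \cap T| - 1\} & \text{otherwise.}
\end{cases}$$
Along a line of descent the first case cannot occur twice in a row, because $C$ alternates while the boundary of a disk stays where it is. So the largest number of circles of $S_k \cap T$ on any one component, as long as it exceeds $1$, is smaller two steps later. Hence some $S_k$ is aligned.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:pin}, Proposition \ref{prop:classical} and Lemma \ref{lemma:finger}, a finite sequence of isotopies and surgeries takes $S$ to a good set. Go back through the sequence, applying Proposition \ref{prop:undo} at each surgery. It follows that $S$ itself is isotopic to a good set. As observed in Section \ref{sect:vertical}, this gives both the alignment and the verticality.
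\end{proof}

\section{The Zupan example revisited} \label{sect:example}

A test case due to Zupan is described in the last section of \cite{Sc}. The splitting is a connected sum of splittings of $M_1$, $M_2$ and $M_3$. Disjoint spheres $R_1$ and $R_2$ cut off the first two summands, and each meets $T$ in one circle. The sphere $S$ is formed by tubing $R_1$ to $R_2$ along an arbitrarily complicated arc $\gamma$ in the twice punctured $M_3$.

Here one surgery, along a meridian disk of the tube, turns $S$ into the aligned pair $R_1 \cup R_2$. So the whole proof reduces to undoing that surgery. By Steps 1 and 2 of Lemma \ref{lemma:arc}, the homotopy class of $\gamma$ contains an embedded arc $\delta$ in $T$ running from $R_1 \cap T$ to $R_2 \cap T$. By Step 3, passing strands of the tube around $R_1$ carries $\gamma$ to $\delta$. The sphere $S$ then meets $T$ in one circle, the band sum of $R_1 \cap T$ and $R_2 \cap T$ along $\delta$.

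\end{document}
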